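# Optimal matter-wave lensing of interacting shell-shaped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter-wave lensing can keep a shell-shaped Bose-Einstein condensate thin after its trap is removed, but optimal parameters have been derived only for non-interacting atoms and particular pulse sequences. We treat every repulsive interaction strength and arbitrary sequences. In the thin-shell limit of the Gross-Pitaevskii equation we prove an explicit upper limit on the time for which a free shell stays below a given width, and we show that it is sharp to within 3.4%. A single harmonic pulse always reaches at least 92% of this limit, and attains it asymptotically in the ideal-gas and Thomas-Fermi regimes. The derivations use no ansatz for the wave function.

## 1. Introduction

Quantum gases have been confined to closed shells by radio-frequency (rf) dressing in microgravity [1] and by the repulsion between two condensates [2]. These systems give access to superfluidity on a curved surface [3, 4]. Some proposed experiments, such as the detection of vortices [5] or an interaction quench [6], take place after the confinement is removed. A released shell, however, thickens until its hole closes.

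Boegel, Wolf, Meister and Efremov [7] proposed to delay this process by matter-wave lensing [8, 9]. They rated a lens by the time $\Delta t$ that the shell needs to return to its width at release. For delta-kick collimation (DKC) with trap frequency $\omega_0$ and delay $t_d$, they found the optimal pulse and $\Delta t=t_d\sqrt{\omega_0^2t_d^2+4}$. Their derivation neglects the atom-atom interaction and optimizes within given pulse sequences. It leaves open how to lens an interacting shell, and whether another sequence could do much better.

Interacting Bose-Einstein condensates (BECs) are usually lensed with the help of scaling equations. These are exact in the ideal-gas and Thomas-Fermi limits [10] and approximate in between [11–14]. They underlie time-optimal DKC [15] and collimation in space [16], while departures from scaling after a lens were analyzed in Ref. [17]. A scaling ansatz follows one family of states, so it cannot exclude a better one. We are not aware of an earlier bound on $\Delta t$ over all states of an interacting shell.

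In this article we show that a thin shell of radius $r_0$, made of $N$ atoms of mass $m$ and scattering length $a_s\ge0$, keeps its width below $\sigma_*$ for at most

$$
T_*=\frac{2m\sigma_*^2}{\hbar\sqrt{1+\beta\chi}},\qquad \chi\equiv\frac{Na_s\sigma_*}{r_0^2},\qquad \beta=0.3833\ldots \tag{1}
$$

We also give a lens that comes within 8% of $T_*$ for every $\chi$.

Several ingredients are borrowed. Our width equation is an instance of the method of moments [11], with a remainder term modeled on the envelope theory of charged-particle beams [18]. That a self-repelling beam stays narrow longest when it is slightly focused is classical in electron optics [19]. The Kepler picture for the width, and the choice of a trap frequency by energy conservation, appear in Ref. [13].

Section 2 introduces the model and an exact equation for the shell width. Section 3 presents the upper limit and the lens, and Sec. 4 turns to rf-dressed shells and typical parameters. We conclude in Sec. 5. Appendix A establishes the results in three dimensions, and Appendix B contains the derivations for the one-dimensional model.

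## 2. Interacting shell-shaped Bose-Einstein condensates

In this section we define the hold time and derive the relations on which our bounds rest. We set $\hbar=m=1$ unless these constants are displayed.

### 2.1. System and figure of merit

The wave function is normalized to one and obeys the three-dimensional (3D) Gross-Pitaevskii equation (GPE)

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12\omega^2(t)(r-r_0)^2+4\pi Na_s|\psi|^2\Big]\psi . \tag{2}
$$

We measure the width by the root-mean-square distance from the target sphere,

$$
\sigma^2(t)=\int d^3r\,(r-r_0)^2|\psi|^2 , \tag{3}
$$

which also penalizes a drift of the radius. Given a tolerance $\sigma_*$, the *hold time* $\Delta t$ is the length of the longest interval after the final switch-off during which $\sigma\le\sigma_*$. It is the quantity used in Ref. [7] when $\langle r\rangle=r_0$ and $\sigma_*$ is the width at release. Thicker shells spread more slowly, so lenses must be compared at equal $\sigma_*$.

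All states lie in the space $\Sigma$ of wave functions with finite kinetic energy and finite second moment. There the GPE has unique global solutions, conserves the energy for constant $\omega$, and obeys the virial identities [20]. The ground state in a trap is unique up to a phase [21].

### 2.2. Model for large shells

For a spherically symmetric state, the function $\varphi=\sqrt{4\pi}\,r\psi$ of $x=r-r_0$ satisfies

$$
i\partial_t\varphi=\Big[-\tfrac12\partial_x^2+\tfrac12\omega^2(t)x^2+\frac{g\,|\varphi|^2}{(1+x/r_0)^2}\Big]\varphi,\qquad g\equiv\frac{Na_s}{r_0^2}. \tag{4}
$$

Our one-dimensional (1D) model is the limit $r_0\to\infty$ at fixed $g$, that is, Eq. (4) on the whole line with the denominator replaced by one. The model of Ref. [7] is the case $g=0$. We work in the 1D model until Sec. 3.4.

### 2.3. Exact equation for the shell width

Let $\rho=|\varphi|^2$, $K=\frac12\int|\partial_x\varphi|^2dx$, $U=\frac g2\int\rho^2dx$ and $E=K+U$. The virial identity and the energy balance are

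$$
\frac{d^2}{dt^2}\sigma^2=4K+2U-2\omega^2\sigma^2,\qquad \dot E=-\omega^2\sigma\dot\sigma . \tag{5}
$$

Every state satisfies

$$
D_K\equiv K-\frac{\dot\sigma^2}{2}-\frac1{8\sigma^2}\ge0,\qquad D_U\equiv U-\frac k\sigma\ge0, \tag{6}
$$

where $k=cg$ and $c=3/(10\sqrt5)$.

The first inequality is the Cauchy-Schwarz inequality for $\int x\varphi^*\partial_x\varphi\,dx=-\frac12+i\sigma\dot\sigma$. For the second, which is known from statistics [22], take $q=(1-x^2/5\sigma^2)_+$. Then $\int q\rho\,dx\ge4/5$ and $\int q^2dx=16\sqrt5\,\sigma/15$, so the Cauchy-Schwarz inequality gives $\int\rho^2dx\ge2c/\sigma$.

With the *excess energy* $D=D_K+D_U$ we can write

$$
E=\frac{\dot\sigma^2}2+W_1(\sigma)+D,\qquad W_\nu(\sigma)\equiv\frac{\nu}{8\sigma^2}+\frac k\sigma . \tag{7}
$$

The first of Eqs. (5) becomes

$$
\ddot\sigma+\omega^2\sigma=\frac1{4\sigma^3}+\frac k{\sigma^2}+\frac{2D_K+D_U}{\sigma}. \tag{8}
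$$

Differentiating Eq. (7) then gives $\dot D=-\dot\sigma(2D_K+D_U)/\sigma$, and hence

$$
\frac{d}{dt}(\sigma D)=-\dot\sigma D_K,\qquad \frac d{dt}(\sigma^2D)=\sigma\dot\sigma D_U . \tag{9}
$$

Thus, for any $\omega(t)$, the product $\sigma D$ cannot grow while the shell thickens, and $\sigma^2D$ cannot grow while it becomes thinner.

## 3. Matter-wave lensing of interacting shells

In this section we first bound the hold time from above and then construct a lens that nearly reaches the bound. Afterwards we discuss strong interactions and return to three dimensions.

### 3.1. Upper limit for the hold time

For $\omega=0$ and $D=0$, Eq. (8) describes the radial motion in a repulsive Kepler problem. An orbit in the potential $W_\nu$ with turning point $s$ stays below $\sigma_*$ for the time

$$
\mathcal T_\nu(s)=2\int_s^{\sigma_*}\frac{d\sigma}{\sqrt{2[W_\nu(s)-W_\nu(\sigma)]}} . \tag{10}
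$$

The last term of Eq. (8) is never negative, so a real shell can only spread faster. Appendix B.1 turns this observation into our first result.

**(I)** *Every state, however it was prepared, satisfies*

$$
\Delta t\le\sup_{0<s<\sigma_*}\mathcal T_1(s)\le T_* , \tag{11}
$$

*and for every $\chi$ there is a state with*

$$
\Delta t\ge\frac{2\sigma_*^2}{\sqrt{1.053+0.4102\,\chi}}\ge0.966\,T_* . \tag{12}
$$

The constant in Eq. (1) is $\beta=2c/F_*^2$. Here $F_*\approx0.83666$ is the maximum of

$$
F(u)=u^{-3/2}\big[\sqrt{u(u-1)}+\operatorname{arcosh}\sqrt u\,\big],
$$

reached at $u_*\approx1.635$. The state in Eq. (12) is constructed in Appendix B.3.

For $g=0$ and long delays, $T_*=2\sigma_*^2\approx\omega_0t_d^2$, so the lens of Ref. [7] is asymptotically optimal for an ideal gas. However, the interaction energy falls only as $1/\sigma$, while the zero-point energy falls as $1/\sigma^2$. The interaction therefore gains importance as the shell expands. Neglecting it requires $r_0^2\gg Na_s\sigma_*$, which is stronger than the ground-state condition $r_0^2\gg Na_s/\sqrt{\omega_0}$ of Ref. [7].

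### 3.2. Design of the lens

The BEC starts in the ground state of the trap with frequency $\omega_0$. We denote its width by $\sigma_0$, its energy $K+U$ by $E_0$, and set

$$
\delta\equiv\sigma_0D(0)=\sigma_0[E_0-W_1(\sigma_0)].
$$

The sequence consists of a delay and one pulse,

$$
\omega(t)=\begin{cases}0,&0<t\le t_d,\\ \omega_1,&t_d<t\le t_d+t_k,\\ 0,&t>t_d+t_k .\end{cases} \tag{13}
$$

We choose a nominal waist $s<\sigma_*$ and define the target energy $E_*$ by

$$
\nu=1+8.8\,\delta\sigma_*,\qquad E_*=W_\nu(s). \tag{14}
$$

We require

$$
E_*<E_0,\qquad \omega_1^2\ge\max\Big\{\frac{10E_*}{\sigma_*^2},\ \frac{2(E_0-E_*)}{\sigma_*^2-\sigma_0^2}\Big\}. \tag{15}
$$

These conditions are mild. They hold for the original trap, $\omega_1=\omega_0$, whenever $\sigma_*\ge\sqrt{10}\,\sigma_0$ and $s\ge0.6\,\sigma_*$.

The pulse is switched on when the width reaches the value $\sigma_d$ given by

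$$
\sigma_d^2=\sigma_*^2-\frac{2(E_0-E_*)}{\omega_1^2}. \tag{16}
$$

It is switched off when the width, after passing its maximum, has returned to $\sigma_*$. By Eq. (5), the shell is then released with exactly the energy $E_*$. Appendix B.4 proves our second result.

**(II)** *Under the conditions (15), both switching times exist and*

$$
\mathcal T_\nu(s)\le\Delta t\le T_* . \tag{17}
$$

*For $s=2\sigma_*/3$ and every interaction strength, this gives*

$$
\Delta t\ge\frac{2\sigma_*^2}{\sqrt{1.0125+0.4522\,\chi}}\ge0.92\,T_* . \tag{18}
$$

*Moreover, $\Delta t/T_*\to1$ in the ideal-gas limit $\chi\to0$ with $s=\sigma_*/\sqrt2$, and in the Thomas-Fermi limit $g\sigma_0\to\infty$ with $s=\sigma_*/u_*$.*

Hence additional pulses, anharmonic lenses or other initial states can lengthen the hold time by less than 9%. Neither a thin lens nor self-similar motion has been assumed.

### 3.3. Thomas-Fermi regime

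For $g\sigma_0\to\infty$ at fixed $\lambda=\sigma_*/\sigma_0$, Eq. (9) and Appendix B.3 show that $D/U\to0$ throughout the sequence. Equation (8) then reduces to $\ddot\sigma+\omega^2\sigma=k/\sigma^2$, with $k=\omega_0^2\sigma_0^3$.

A short pulse changes $\dot\sigma$ by $-\omega_1^2t_k\sigma_*$. It must turn the outgoing velocity $\sqrt{2k(1/\sigma_0-1/\sigma_*)}$ into $-\sqrt{2k(u_*-1)/\sigma_*}$. The optimal parameters of a thin lens are therefore

$$
\begin{aligned}
\omega_0t_d&=\lambda^{3/2}F(\lambda)/\sqrt2,\\
\omega_1^2t_k&=\sqrt2\,\omega_0\lambda^{-3/2}\big(\sqrt{\lambda-1}+\sqrt{u_*-1}\big),\\
\omega_0\Delta t&=\sqrt2\,F_*\lambda^{3/2}.
\end{aligned}\tag{19}
$$

For long delays, the hold time grows as $t_d^{3/2}$ instead of $t_d^2$. The optimal kick becomes $\omega_1^2t_k\approx t_d^{-1}[1+0.67(\omega_0t_d)^{-1/2}]$, whereas the ideal-gas optimum of Ref. [7] is $t_d^{-1}[1+(\omega_0t_d)^{-1}]$. A strongly interacting shell thus has to be overfocused considerably more than an ideal one.

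### 3.4. Validity in three dimensions

Appendix A carries these results over to Eq. (2).

**(III)** *(a) For all $M,\epsilon>0$ there is a number $R$, independent of $Na_s$, with the following property. If $r_0\ge R\sigma_*$, then every released 3D state with energy per atom at most $Mm\sigma_*^2/T_*^2$ has $\Delta t\le(1+\epsilon)T_*$.*

*(b) For fixed $g$, trap frequencies and switching times, the 3D width converges to the 1D width as $r_0\to\infty$, uniformly on bounded time intervals. The lower bounds (12), (17) and (18) hold in 3D up to an error that vanishes in this limit.*

Part (a) assumes no symmetry, so it covers shells with vortices or density modulations. The states behind Eqs. (12) and (18) meet its energy condition with $M=3$.

## 4. Application to rf-dressed potentials

In this section we adapt the lens to traps that cannot be interrupted, and we evaluate the bounds for typical parameters.

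### 4.1. Lensing without interrupting the trap

Switching an rf-dressed trap off and on mixes the magnetic sublevels [7]. The rule (16) contains a sequence that avoids this interruption. For

$$
\omega_1^2=\frac{2(E_0-E_*)}{\sigma_*^2-\sigma_0^2} \tag{20}
$$

we have $\sigma_d=\sigma_0$ and $t_d=0$. The trap is lowered once and is turned off only at the end. The conditions (15) hold if $E_0\ge6E_*$, and result (II) then applies unchanged.

In practice the frequency has to be lowered along a ramp. Equation (9) holds for any ramp, and the last paragraph of Appendix B.4 uses only two properties of the sequence:

- The width rises to a single maximum of at most $1.1\,\sigma_*$.
- The shell is released on the way back, at $\sigma=\sigma_*$, with energy $E_*$.

In the 1D model, Eq. (17) is therefore valid for every ramp with these properties. Both can be checked from a measured width, since $E=E_0-\int\omega^2\sigma\dot\sigma\,dt$.

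### 4.2. Estimates for experiments

We take the DKC example of Ref. [7], which uses $^{87}$Rb with $a_s=5.29$ nm, $r_0=60\ \mu$m and $\omega_0=2\pi\cdot50$ Hz. For $t_d=30$ ms, the ideal-gas model gives a width $\sigma_*\approx10.28\ \mu$m at release and $\Delta t=289$ ms. At the same width, our formulas give the following thin-shell values.

| $N$ | $\chi$ | Guaranteed, Eq. (18) | Upper limit, Eq. (1) |
|---|---|---|---|
| $10^4$ | 0.151 | 278 ms | 281 ms |
| $10^5$ | 1.51 | 222 ms | 230 ms |
| $10^6$ | 15.1 | 103 ms | 111 ms |

For the atom number $N=10^5$ of Ref. [7], the interaction already lowers the best possible hold time by 20%. A single pulse comes within 4% of the resulting limit.

## 5. Conclusion

We have determined the longest hold time of a thin interacting shell to within 3.4%, over all states and all repulsive interaction strengths. One harmonic pulse reaches at least 92% of the upper limit, with or without a preceding free expansion. It is asymptotically optimal in both the ideal-gas and the Thomas-Fermi regime.

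The exact optimum between these regimes remains open. Our 3D statements are limits for $\sigma_*/r_0\to0$, and we have not quantified the curvature corrections at the ratio $0.17$ of the example above. Attractive interactions, shells whose radius is allowed to grow, and effects beyond the GPE are not covered.

## Appendix A. From the 3D GPE to the 1D model

In this appendix we prove result (III).

### A.1. Upper limit without spherical symmetry

We measure lengths in units of $\sigma_*$ and times in units of $T_*$. The free GPE becomes

$$
ih\,\partial_t\psi=\big[-\tfrac12h^2\nabla^2+4\pi r_0^2\tilde g|\psi|^2\big]\psi,\qquad h^2+\beta\tilde g=4,
$$

with $h=T_*/\sigma_*^2$ and $\tilde g=h^2\chi$.

Suppose that (a) fails. Then there is a sequence of solutions with $r_0\to\infty$, energy at most $M$, and $\sigma\le1$ on an interval $I$ of length $1+\epsilon$. We may assume that $h$ and $\tilde g$ converge. Below, $C$ denotes constants that are uniform along the sequence, and $o(1)$ is uniform in time.

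Let $\varphi=\sqrt{4\pi}\,r\psi$, and let $\langle\cdot\rangle$ be the average over directions. We define

$$
\rho=\langle|\varphi|^2\rangle,\quad \kappa=h^2\langle|\partial_x\varphi|^2\rangle,\quad \kappa_\perp=h^2\langle|\nabla_\perp\varphi|^2\rangle,\quad \iota=\tilde g\frac{r_0^2}{r^2}\langle|\varphi|^4\rangle .
$$

The energy bound reads $\int(\kappa+\kappa_\perp+\iota)\,dx\le2M$. For a smooth weight $a(x)$ that is constant near $r=0$ and for large $r$, the virial identity for $A=\int a\rho\,dx$ is

$$
\ddot A=\int\Big[a''\Big(\kappa+\frac\iota2\Big)+\frac{a'}r(\kappa_\perp+\iota)-\frac{h^2}4a''''\rho\Big]dx . \tag{A.1}
$$

The number of values $L=2^n$ between $r_0^{1/4}$ and $r_0^{1/2}$ tends to infinity, and the regions $L<|x|<2L$ are disjoint. We can therefore choose $L$ such that

$$
e(t)\equiv\int_{L<|x|<2L}(\kappa+\iota)\,dx\qquad\text{obeys}\qquad\int_Ie\,dt\to0 .
$$

Let $\zeta(x)=\zeta_1(x/L)$, where $\zeta_1$ is smooth, even and nonincreasing in $|x|$, equals one for $|x|\le1$, and vanishes for $|x|\ge2$. We take $a(x)=\int_0^x2x'\zeta^2(x')\,dx'$. Then

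$$
\max\{x^2\zeta^2,\ \min(x^2,L^2)\}\le a\le x^2,
$$

so that $A\le1$. Furthermore, $|a'|/r\le CL/r_0$ and $|a''''|\le C/L^2$, and $a''-2\zeta^2$ is bounded and supported in $L\le|x|\le2L$. Equation (A.1) gives $|\ddot A|\le C$ and

$$
\ddot A\ge\int\zeta^2(2\kappa+\iota)\,dx-Ce(t)-o(1). \tag{A.2}
$$

We now localize the inequalities (6). The integral $Z=h\int x\zeta^2\langle\varphi^*\partial_x\varphi\rangle dx$ has imaginary part $\dot A/2$. Its real part is

$$
-\frac h2\int(x\zeta^2)'\rho\,dx=-\frac h2[1+o(1)],
$$

because the fraction of atoms with $|x|>L$ is at most $L^{-2}$. The Cauchy-Schwarz inequality gives $|Z|^2\le A\int\zeta^2\kappa\,dx$.

Next, take $q=(1-x^2/5A)_+$. Since $5A\le L^2$, we have $q\ge1-a/5A$, and so $\int q\rho\,dx\ge4/5$. On the support of $q$ we have $\zeta=1$, $r_0/r=1+o(1)$ and $\langle|\varphi|^4\rangle\ge\rho^2$. Altogether,

$$
\int\zeta^2\kappa\,dx\ge\frac{\dot A^2+h^2[1-o(1)]}{4A},\qquad \int\zeta^2\iota\,dx\ge[1-o(1)]\frac{2c\tilde g}{\sqrt A}. \tag{A.3}
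$$

Together with the energy bound and $h^2+\beta\tilde g=4$, these inequalities give $A\ge1/C$ and $|\dot A|\le C$.

A subsequence of the functions $A$ therefore converges in $C^1(I)$ to a limit $w^2$ with bounded second derivative and $0<w\le1$. Passing to the limit in Eqs. (A.2) and (A.3), we obtain

$$
\ddot w\ge\frac{h^2}{4w^3}+\frac{c\tilde g}{w^2}
$$

almost everywhere, with the limiting values of $h$ and $\tilde g$. Appendix B.1 uses only an inequality of this form. It yields $|I|\le2(h^2+\beta\tilde g)^{-1/2}=1$, a contradiction.

### A.2. Convergence of the lensing sequence

We extend the solutions of Eq. (4) by zero to $x<-r_0$, and include the factor $(1+x/r_0)^{-2}$ in their interaction energy $U$.

A sequence that is bounded in $\Sigma$ has a subsequence that converges weakly in $\Sigma$, strongly in $L^2$ and locally uniformly. Along it, each of $K$, $U$ and $\sigma^2$ is lower semicontinuous. If a positive combination of these quantities converges to its value in the limit state, then so does each of its terms. We say that states *converge fully* if all three converge.

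The ground states converge fully. Indeed, compactly supported trial functions show that the upper limit of the 3D ground-state energies is at most the 1D value. Every weak limit is therefore the positive 1D ground state, and the total energies converge. The compactly supported profile behind Eq. (12) also converges fully.

Now consider an interval of constant $\omega$ with fully convergent initial states. Energy conservation and $|\dot\sigma|\le\sqrt{2K}$ bound the solutions in $\Sigma$, and Eq. (4) bounds their time derivatives locally in $H^{-1}$. By the Arzelà-Ascoli theorem, subsequences converge in $L^2$, uniformly in time, to a weak solution of the 1D model. This solution is bounded, so an $L^2$ Gronwall estimate shows that it is unique.

For $\omega>0$, the conservation of $K+U+\omega^2\sigma^2/2$ gives full convergence at every time. For $\omega=0$, it gives convergence of $K$ and $U$, so $\partial_x\varphi$ converges strongly in $L^2$. Since $x\varphi$ converges weakly, the derivative

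$$
\frac{d\sigma^2}{dt}=2\operatorname{Im}\int x\varphi^*\partial_x\varphi\,dx
$$

converges boundedly, and $\sigma^2$ converges as well.

Full convergence thus passes through every step of the sequence. The convergence of $\sigma$ is uniform because $\dot\sigma$ is bounded. Finally, by Eq. (8) the 1D width is strictly convex after release, so it lies strictly below $\sigma_*$ inside its hold interval. The lower limit of the 3D hold times is therefore at least the 1D hold time.

## Appendix B. Bounds in the 1D model

In this appendix we prove results (I) and (II). We write

$$
2[W_\nu(s)-W_\nu(\sigma)]=P+Q,\qquad P=\frac{\nu(\sigma^2-s^2)}{4s^2\sigma^2},\qquad Q=\frac{2k(\sigma-s)}{s\sigma}.
$$

Direct integration, with $\sigma=s\cosh^2\theta$ in the second case, gives

$$
2\int_s^{\sigma_*}\frac{d\sigma}{\sqrt P}=4s\sqrt{\frac{\sigma_*^2-s^2}{\nu}},\qquad 2\int_s^{\sigma_*}\frac{d\sigma}{\sqrt Q}=\sqrt{\frac{2\sigma_*^3}k}\,F\Big(\frac{\sigma_*}s\Big). \tag{B.1}
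$$

With $u=\cosh^2\theta$, the condition $F'(u)=0$ reads $2\coth\theta-\sinh\theta\cosh\theta=3\theta$. The left side decreases, so there is a single root, $\theta\approx0.7302$, which gives $u_*$ and $F_*$.

### B.1. Upper limit

After release, Eq. (8) gives $\ddot\sigma\ge-W_1'(\sigma)>0$. Let $s$ be the minimum of $\sigma$ on the hold interval. On each side of this minimum $\sigma$ is monotone. Multiplying by $|\dot\sigma|$ and integrating away from the minimum yields $\dot\sigma^2\ge P+Q$ with $\nu=1$. Hence $\Delta t\le\mathcal T_1(s)$.

The two expressions in Eq. (B.1) are at most $T_P=2\sigma_*^2$ and $T_Q=F_*\sqrt{2\sigma_*^3/k}$, and $T_P^{-2}+T_Q^{-2}=T_*^{-2}$. For $0<\alpha<1$, the convexity of $z^{-1/2}$ gives

$$
(P+Q)^{-1/2}\le\alpha^{3/2}P^{-1/2}+(1-\alpha)^{3/2}Q^{-1/2}.
$$

Integrating with $\alpha=T_*^2/T_P^2$, we find

$$
\mathcal T_1(s)\le T_*^3\big(T_P^{-2}+T_Q^{-2}\big)=T_*,
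$$

which proves Eq. (11). If one of the two forces is absent, the bound follows directly from Eq. (B.1).

### B.2. Comparison with a Kepler orbit

Consider a free shell with energy $E$. Let $S(t)$ be an orbit of the same energy in the potential $W_\nu$, with $S(0)=\sigma(0)$ and $\dot S(0)\ge\dot\sigma(0)$. We claim that

$$
\sigma(t)\le S(t)\qquad\text{for }t\ge0. \tag{B.2}
$$

Equations (5) and (6) give

$$
\frac{d^2\sigma^2}{dt^2}=4E-2U\le4E-\frac{2k}\sigma,
$$

while $d^2S^2/dt^2=4E-2k/S$ for any $\nu$. The difference $z=\sigma^2-S^2$ thus obeys $\ddot z\le bz$ with $b=2k/[\sigma S(\sigma+S)]\ge0$. Since $z(0)=0$ and $\dot z(0)\le0$,

$$
z(t)\le\int_0^t(t-t')\,b(t')\max\{z(t'),0\}\,dt' .
$$

Gronwall's inequality now gives $z\le0$.

We also need a lower bound on $\mathcal T_\nu$. We apply Jensen's inequality to $(1+Q/P)^{-1/2}$, using the probability measure proportional to $P^{-1/2}d\sigma$. We have $Q/P=8ks\sigma/[\nu(\sigma+s)]$, and the mean of $\sigma/(\sigma+s)$ is

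$$
J=1-\frac{\eta-\tanh(\eta/2)}{\sinh\eta},\qquad\cosh\eta=\frac{\sigma_*}s .
$$

For $s=2\sigma_*/3$ we get $J=0.53918\ldots$, and therefore

$$
\Big[\frac{2\sigma_*^2}{\mathcal T_\nu(2\sigma_*/3)}\Big]^2\le\frac{81}{80}\nu+\frac{27}5cJ\chi\le1.0125\,\nu+0.3907\,\chi . \tag{B.3}
$$

### B.3. Trial profiles

A real Gaussian has $D_K=0$ and $\sigma D_U=[1/(4\sqrt\pi)-c]\,g\le0.0069\,g$. A real profile with density proportional to $(1-x^2/\ell^2)_+^p$, where $p>1$, has $\sigma^2=\ell^2/(2p+3)$ and

$$
8\sigma^2D_K=\frac3{(p-1)(2p+3)},\qquad\frac{\sigma D_U}g=\frac{I_{2p}}{2I_p^2\sqrt{2p+3}}-c\equiv d_p . \tag{B.4}
$$

Here $I_p=\int_{-1}^1(1-x^2)^pdx$. One finds $d_6<0.00361$, and $d_p\to0$ as $p\to1$.

The ground state minimizes $K+U$ among all states of width $\sigma_0$. Comparing it with these profiles gives

$$
\delta\le0.0069\,g,\qquad \frac\delta g\to0\quad\text{as }g\sigma_0\to\infty . \tag{B.5}
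$$

For the second statement, we take $g\sigma_0\to\infty$ first and then $p\to1$.

To prove Eq. (12), take the profile with $p=6$ and width $s=2\sigma_*/3$. Its energy is $W_\nu(s)$, with $\nu=1+8s^2D\le1.04+0.019254\,\chi$. Since the wave function is real, its free evolution satisfies $\sigma(-t)=\sigma(t)$.

By Eq. (B.2), $\sigma\le\sigma_*$ for $|t|\le\mathcal T_\nu(s)/2$. The state at $t=-\mathcal T_\nu(s)/2$ therefore has $\Delta t\ge\mathcal T_\nu(s)$, and Eq. (B.3) gives Eq. (12).

### B.4. The lensing sequence

We first check the conditions (15). Write

$$
E_0=W_1(\sigma_0)+\frac\delta{\sigma_0},\qquad E_*=W_1(s)+\frac{1.1\,\delta\sigma_*}{s^2}. \tag{B.6}
$$

Thus $E_*<E_0$ implies $\sigma_0<\sigma_*$, and Eq. (15) ensures $\sigma_0\le\sigma_d<\sigma_*$. If $\sigma_*\ge\sqrt{10}\,\sigma_0$ and $s\ge0.6\,\sigma_*$, then Eq. (B.6) gives $E_*<E_0$. The stationary form of Eq. (5) gives $E_0\le\omega_0^2\sigma_0^2$, so $\omega_1=\omega_0$ satisfies Eq. (15) in this case.

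During the delay, $\ddot\sigma>0$, so the width increases to $\sigma_d$. During the pulse, Eqs. (5) and (16) give

$$
E=E_*+\tfrac12\omega_1^2(\sigma_*^2-\sigma^2). \tag{B.7}
$$

As long as the width has not decreased, Eq. (9) gives $D\le\delta/\sigma$, and hence

$$
\frac{\dot\sigma^2}2\ge\Phi(\sigma)\equiv E_*+\tfrac12\omega_1^2(\sigma_*^2-\sigma^2)-W_1(\sigma)-\frac\delta\sigma .
$$

The function $\Phi$ is concave. By Eqs. (16) and (B.6), $\Phi(\sigma_d)\ge0$ and $\Phi(\sigma_*)>0$, so $\Phi>0$ on $(\sigma_d,\sigma_*]$.

If $t_d>0$, the pulse starts with $\dot\sigma>0$. If $t_d=0$, then $\Phi(\sigma_0)=0$, and concavity together with Eq. (8) gives $\ddot\sigma(0^+)\ge\Phi'(\sigma_0)>0$. In both cases the width increases and crosses $\sigma_*$ with positive velocity.

While $\sigma\ge\sigma_*$, we have $E\le E_*$, so that

$$
\frac{d^2\sigma^2}{dt^2}\le4E_*-2\omega_1^2\sigma_*^2\le-16E_* .
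$$

The width therefore has a single maximum $\sigma_m$ and returns to $\sigma_*$ with $\dot\sigma<0$. Since $E>0$, Eqs. (B.7) and (15) give $\sigma_m^2\le1.2\,\sigma_*^2$, and so $\sigma_m<1.1\,\sigma_*$.

By Eq. (9), $\sigma D\le\delta$ up to the maximum, and $\sigma^2D$ does not grow from there until release. At release we thus have

$$
8\sigma_*^2D\le8\sigma_m\delta\le\nu-1,\qquad\text{so}\qquad\frac{\dot\sigma^2}2\ge E_*-W_\nu(\sigma_*).
$$

The shell contracts at least as fast as the Kepler orbit of energy $E_*=W_\nu(s)$, and Eq. (B.2) yields Eq. (17). Inserting $\nu\le1+0.06072\,\chi$ from Eq. (B.5) into Eq. (B.3) gives Eq. (18). Finally, $\nu\to1$ as $\chi\to0$, and $\nu/\chi\to0$ as $g\sigma_0\to\infty$. By dominated convergence in Eq. (10), $\mathcal T_\nu(s)$ then approaches the first or the second expression in Eq. (B.1), respectively. For the stated values of $s$ these equal $T_P$ and $T_Q$, so $\Delta t/T_*\to1$ in both limits.
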